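\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\tP}{\widetilde{\Psi}_{m,q}}
\newcommand{\tA}{\widetilde{A}_{m,q}}
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{coro}[lemma]{COROLLARY}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{problem}[lemma]{PROBLEM}

\title[The Centro-Section Minkowski Problem]{The Centro-Section Minkowski Problem Under Group Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The centro-section measures of Cai, Leng, Wu, and Xi are the differentials of the $q$th moment of the volume of a random $m$-dimensional central section of a convex body in $\R^n$. We consider their Minkowski problem for bodies invariant under a closed subgroup of $O(n)$ that fixes no non-zero vector. The results are new already for origin-symmetric bodies. For every $m$, we obtain
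(i) a subspace mass inequality that is necessary and sufficient for solvability when $q=1,\ldots,n-1$,
(ii) the same characterization of even measures when $q\in(0,1]$,
(iii) the sufficiency of the inequality for all real $q\in(0,n]$, also in the weighted setting, and
(iv) the optimality of its constants for all these $q$.
\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks which measures on the sphere occur as the differential of a given functional of convex bodies. For the volume, differentiated along logarithmic perturbations of the support function, one obtains the cone-volume measure. B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ13} showed that, in the origin-symmetric case, solvability is then decided by the mass that the measure places on linear subspaces. The same phenomenon governs the dual curvature measures $\widetilde{C}_q(K,\cdot)$ of Huang-Lutwak-Yang-Zhang \cite{HLYZ16} for $0<q<n$.

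The functionals of this paper are the moments of the volume of a random central section. Let $\mathcal{K}^n_o$ be the family of convex bodies in $\R^n$ with the origin in the interior, and let $d\xi$ be the Haar probability measure on the Grassmannian $\Gr(n,m)$, where $1\leq m\leq n-1$. For $q>0$, the centro-section integral of $K\in\mathcal{K}^n_o$ is
$$
\tP(K)=\int_{\Gr(n,m)}\HH^m(K\cap\xi)^q\,d\xi .
$$
Up to normalization, this is a dual quermassintegral if $q=1$. If $q=n$, it is the $n$th power of Lutwak's dual affine quermassintegral, whose ${\rm SL}(n)$ invariance is due to Grinberg \cite{Gri91}.

Cai-Leng-Wu-Xi \cite{CLWX25,CLWX26} differentiated $\tP$ and arrived at the centro-section measure
\begin{equation}
\label{Adef}
\tA(K,\eta)=\int_{\Gr(n,m)}\HH^m(K\cap\xi)^{q-1}\int_{\xi\cap{\pmb\alpha}_K^*(\eta)}\varrho_K^m\,d\HH^{m-1}\,d\xi .
\end{equation}
Here $\varrho_K$ is the radial function, and ${\pmb\alpha}^*_K(\eta)$ is the set of $u\in S^{n-1}$ such that $K$ has an exterior normal in the Borel set $\eta\subset S^{n-1}$ at the point $\varrho_K(u)u$. They posed the corresponding question.

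\begin{problem}[Centro-section Minkowski problem]
\label{problem}
Given $m$ and $q$, characterize the finite Borel measures $\mu$ on $S^{n-1}$ for which the equation
$$
\tA(K,\cdot)=\mu
$$
has a solution $K\in\mathcal{K}^n_o$.
\end{problem}

The earlier results closest to ours are as follows.
\begin{itemize}
\item The measure $\widetilde{A}_{m,1}(K,\cdot)$ is a multiple of $\widetilde{C}_m(K,\cdot)$, and if $K=-K$, then $\widetilde{A}_{1,q}(K,\cdot)$ is a multiple of $\widetilde{C}_q(K,\cdot)$. For $0<q<n$, the even dual curvature measures were characterized by the combined work of \cite{HLYZ16}, Zhao \cite{Zha18}, B\"or\"oczky-Henk-Pollehn \cite{BHP18}, and B\"or\"oczky-Lutwak-Yang-Zhang-Zhao \cite{BLYZ19}.
\item If $0<q\leq n$ and $\mu$ is even, then a solution exists provided that
\begin{equation}
\label{old}
\frac{\mu(L\cap S^{n-1})}{\mu(S^{n-1})}<\frac{k}{n}
\end{equation}
for all linear subspaces $L$ of dimension $k=1,\ldots,n-1$. This was proved in \cite{CLWX25} for $q=n$ and in \cite{CLWX26} in general.
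\item If $m=n-1$ and $0<q<n$, then, by \cite{CLWX26}, the right side of \eqref{old} may be raised to
\begin{equation}
\label{oldhyper}
\frac{k}{n-1}-\frac{\max\{k+q-n,0\}}{q(n-1)}.
\end{equation}
\item You \cite{You26} extended both existence results to a weighted version $\tA(K,Q;\cdot)$, called the mixed centro-section measure (see Section~\ref{secmeasure}). B\"or\"oczky-Liu-You \cite{BLY26} studied the $L_p$ version of Problem~\ref{problem} for $p>0$.
\end{itemize}
For $m\geq2$ and $1<q<n$, we know of no earlier condition that is both necessary and sufficient.

Shan \cite{Sha26} and B\"or\"oczky-Mui-Zhang \cite{BMZ26} recently solved the dual Minkowski problem for $0<q<n$ with the map $x\mapsto-x$ replaced by a group without non-zero fixed points. We carry the method of \cite{BMZ26} over to Problem~\ref{problem}. The answer is expressed by the numbers
\begin{equation}
\label{sigma}
\sigma_{m,q}(k)=\min_j\big\{jq+(k-j)(m-j)\big\},\qquad k=0,\ldots,n,
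\end{equation}
where $j$ runs through the integers with $\max\{0,k+m-n\}\leq j\leq\min\{k,m\}$. A linear subspace is called proper if its dimension is between $1$ and $n-1$. Our main result settles the problem under group symmetry for all integer moments below the affine one.

\begin{theo}
\label{main}
Let $n\geq2$ and $m,q\in\{1,\ldots,n-1\}$, and let $G\subset O(n)$ be a closed subgroup that fixes no non-zero vector. A non-zero, $G$-invariant, finite Borel measure $\mu$ on $S^{n-1}$ equals $\tA(K,\cdot)$ for some $G$-invariant $K\in\mathcal{K}^n_o$ if and only if
\begin{equation}
\label{mass}
\frac{\mu(L\cap S^{n-1})}{\mu(S^{n-1})}<\frac{\sigma_{m,q}(\dim L)}{mq}
\end{equation}
for every proper $G$-invariant linear subspace $L\subset\R^n$.
\end{theo}

\begin{coro}
\label{maineven}
Let $m,q\in\{1,\ldots,n-1\}$. A non-zero, even, finite Borel measure on $S^{n-1}$ is the centro-section measure $\tA(K,\cdot)$ of an origin-symmetric convex body if and only if it satisfies \eqref{mass} for every proper linear subspace.
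\end{coro}

\noindent{\bf Remark.} Write $k=\dim L$.
\begin{itemize}
\item The right side of \eqref{mass} is $\min\{k/q,1\}$ if $m=1$, and it is \eqref{oldhyper} if $m=n-1$. In particular, the sufficient condition of \cite{CLWX26} for hyperplane sections is necessary when $q$ is an integer.
\item The bound in \eqref{mass} is strictly larger than $k/n$ for $0<q<n$. Indeed, $\sigma_{m,q}(k)$ is concave in $q$, vanishes at $q=0$ with slope $\min\{k,m\}$, and equals $mk$ at $q=n$.
\item For example, if $n=4$ and $m=q=2$, then the bounds for $k=1,2,3$ are $\frac12,\frac34,1$, while \eqref{old} requires $\frac14,\frac12,\frac34$.
\end{itemize}

For small exponents, the characterization of even measures does not require $q$ to be an integer.

\begin{theo}
\label{small}
Let $m\in\{1,\ldots,n-1\}$ and $q\in(0,1]$. A non-zero, even, finite Borel measure $\mu$ on $S^{n-1}$ equals $\tA(K,\cdot)$ for an origin-symmetric convex body $K$ if and only if
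$$
\frac{\mu(L\cap S^{n-1})}{\mu(S^{n-1})}<\min\left\{\frac{\dim L}{m},1\right\}
$$
for every proper linear subspace $L\subset\R^n$.
\end{theo}

The existence part holds for real exponents and with a weight. It contains the existence theorems under \eqref{old} and \eqref{oldhyper} quoted above.

\begin{theo}
\label{sufficient}
Let $m\in\{1,\ldots,n-1\}$ and $q\in(0,n]$, let $G\subset O(n)$ be a closed subgroup that fixes no non-zero vector, and let $Q$ be a $G$-invariant star body. If a non-zero, $G$-invariant, finite Borel measure $\mu$ on $S^{n-1}$ satisfies \eqref{mass} for every proper $G$-invariant linear subspace, then $\mu=\tA(K,Q;\cdot)$ for some $G$-invariant $K\in\mathcal{K}^n_o$.
\end{theo}

The next statement shows that none of the constants in Theorem~\ref{sufficient} can be increased.

\begin{theo}
\label{optimal}
Let $m\in\{1,\ldots,n-1\}$ and $q\in(0,n]$, and let $L$ be a proper linear subspace. If $K\in\mathcal{K}^n_o$ is invariant under $O(L)\times O(L^\bot)$, then
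$$
\frac{\tA(K,L\cap S^{n-1})}{\tA(K,S^{n-1})}\leq\frac{\sigma_{m,q}(\dim L)}{mq}.
$$
\end{theo}

Beyond Theorems~\ref{small} and~\ref{optimal}, we do not prove the necessity of \eqref{mass} for non-integer $q$. In particular, the even problem with $m\geq2$ and non-integer $q\in(1,n)$ is not completely solved here.

Two ideas are taken from \cite{BMZ26}. The John ellipsoid of a $G$-invariant body is $G$-invariant, so only invariant subspaces matter when an entropy functional is minimized. Moreover, the origin is an average over each orbit, which makes parallel slices grow towards the origin. Neither idea applies directly, since the sections $K\cap\xi$ are not $G$-invariant and the weight in \eqref{Adef} depends on $K$. The new ingredient is Proposition~\ref{Gauss}, which writes $\tP(K)$ for integer $q$ as an integral of Gaussian type over $K^q$. Applied to ellipsoids, it gives existence. Combined with a rescaling of only the smallest of its scale parameters, it gives necessity.

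\section{Preliminaries}

Our general reference on convex bodies is Schneider \cite{Sch14}. We write $o$ for the origin, $B^n$ for the unit ball, $\kappa_n$ for its volume, $h_K$ for the support function, and $K|L$ for the orthogonal projection of $K$ to $L$. A star body is a compact star shaped set with a positive continuous radial function. Matrices carry the Euclidean norm $\|\cdot\|$, and we identify an $n\times q$ matrix with the $q$-tuple of its columns. Integrals over compact groups refer to the Haar probability measure. The letter $c$ denotes positive constants depending only on the dimensions and on $q$, and its value may change.

Let $G\subset O(n)$ be a closed subgroup that fixes no non-zero vector, and let $K$ be a $G$-invariant convex body. The ellipsoid $E$ of maximal volume in $K$ is unique, and hence $G$-invariant. Its center is therefore $o$, and John's theorem gives
\begin{equation}
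\label{John}
E\subset K\subset nE.
\end{equation}

By Pr\'ekopa's theorem \cite{Pre73}, integrating a log-concave function over some of its variables yields a log-concave function. We use it together with the following form of the orbit averaging of \cite{BMZ26}, which goes back to Anderson \cite{And55} and Mudholkar \cite{Mud66}.

\begin{lemma}
\label{orbit}
Let a compact group $G$ act orthogonally on a Euclidean space $W$ without non-zero fixed vectors, and let $H:W\to[0,\infty)$ be log-concave and $G$-invariant. Then $H\leq H(o)$, and if $H(w)>0$ and $t\in(0,1)$, then
$$
H(tw)\geq H(w)+(1-t)H(w)\log\frac{H(o)}{H(w)}.
$$
\end{lemma}
\begin{proof}
The vector $\int_Ggw\,dg$ is fixed by $G$, so it is $o$. Thus $o$ lies in the convex hull of the orbit of $w$, which gives $H(o)\geq H(w)$. Finally, $H(tw)\geq H(w)\big(H(o)/H(w)\big)^{1-t}$, and $e^x\geq1+x$.
\end{proof}

For $p\geq 1$ and $b\geq0$, put $\Lambda_p=\{s\in\R^p:0<s_1<\ldots<s_p\}$ and
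$$
\Delta_b(s)=\prod_{\nu=1}^ps_\nu^b\prod_{\nu<\nu'}(s_{\nu'}^2-s_\nu^2).
$$
For $p=0$, the set $\Lambda_0$ is a point of mass one and $\Delta_b=1$. The integration formula for the singular value decomposition (see Edelman-Rao \cite{EdR05} or Muirhead \cite{Mui82}) states that if $p=\min\{i,j\}$ and $f\geq0$ is Borel, then
\begin{equation}
\label{SVD}
\int_{\R^{i\times j}}f=c\int_{O(i)}\int_{O(j)}\int_{\Lambda_p}f\Big(\sum_{\nu=1}^ps_\nu u_\nu v_\nu^T\Big)\Delta_{|i-j|}(s)\,ds\,dV\,dU,
\end{equation}
where $u_\nu$ and $v_\nu$ are the columns of $U$ and $V$.

For $s\in\Lambda_p$, $0\leq i\leq p$ and $t\in(0,1)$, let
$$
s'=(ts_1,\ldots,ts_i,s_{i+1},\ldots,s_p).
$$
The map $s\mapsto s'$ sends $\Lambda_p$ injectively into itself and has Jacobian $t^i$. It multiplies $s_{\nu'}^2-s_\nu^2$ by $t^2$ if $\nu<\nu'\leq i$, and it does not decrease the other differences. Therefore
\begin{equation}
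\label{shrink}
\Delta_b(s')\,ds'\geq t^{i(b+i)}\Delta_b(s)\,ds.
\end{equation}

\section{The centro-section integral and centro-section measure}
\label{secmeasure}

For a star body $Q$, define $\tP(K,Q)$ and $\tA(K,Q;\cdot)$ by replacing $d\xi$ with $\HH^m(Q\cap\xi)^{n-q}\,d\xi$ in the definitions of $\tP(K)$ and $\tA(K,\cdot)$. The unweighted case is $Q=\kappa_m^{-1/m}B^n$. In \cite{CLWX26,You26}, the measures are written using the dual Radon transform; the duality formula for that transform turns their definition into ours.

Both quantities are homogeneous of degree $mq$ in $K$, and $\tP(\cdot,Q)$ is continuous on $\mathcal{K}^n_o$. Polar coordinates in $\xi$ give
$$
\tA(K,Q;S^{n-1})=m\tP(K,Q).
$$
If $K$ and $Q$ are $G$-invariant, then so is $\tA(K,Q;\cdot)$.

The following variational formula is from \cite{CLWX26,You26} and rests on \cite{HLYZ16}. We recall the short argument.

\begin{lemma}
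\label{variation}
Let $K\in\mathcal{K}^n_o$, let $\varphi$ be continuous on $S^{n-1}$, and let
$$
K^{(t)}=\{x:\langle x,v\rangle\leq h_K(v)e^{t\varphi(v)}\mbox{ for all }v\in S^{n-1}\}.
$$
Then
$$
\frac{d}{dt}\Big|_{t=0}\tP(K^{(t)},Q)=q\int_{S^{n-1}}\varphi\,d\tA(K,Q;\cdot).
$$
\end{lemma}
\begin{proof}
We have
$$
\log\varrho_{K^{(t)}}(u)=\min_{\langle u,v\rangle>0}\big\{\log h_K(v)+t\varphi(v)-\log\langle u,v\rangle\big\}.
$$
This is Lipschitz in $t$, uniformly in $u$. At $t=0$, the minimizers are the exterior unit normals at $\varrho_K(u)u$. For almost all $u$ there is only one such normal $v$, and then the derivative at $t=0$ is $\varphi(v)$. A null set of $S^{n-1}$ meets almost every $\xi$ in an $\HH^{m-1}$-null set. The formula now follows from $\HH^m(K\cap\xi)=\frac1m\int_{\xi\cap S^{n-1}}\varrho_K^m$ by dominated convergence.
\end{proof}

The mass of a subspace is also a derivative. Given $K\in\mathcal{K}^n_o$ and a proper subspace $L$, we put
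\begin{equation}
\label{cut}
Z=(K|L)+L^\bot\mbox{ \ and \ }K_t=K\cap tZ\mbox{ \ for }t\in(0,1].
\end{equation}

\begin{lemma}
\label{cutlemma}
For every $q>0$,
$$
\lim_{t\to1^-}\frac{\tP(K)-\tP(K_t)}{1-t}=q\tA(K,L\cap S^{n-1})<mq\,\tP(K).
$$
\end{lemma}
\begin{proof}
The cylinder $Z$ is the intersection of the supporting halfspaces of $K$ whose normals lie in $L$. Hence $u\in{\pmb\alpha}_K^*(L\cap S^{n-1})$ if and only if $\varrho_K(u)=\varrho_Z(u)$. The function $\varrho_{K_t}=\min\{\varrho_K,t\varrho_Z\}$ lies between $t\varrho_K$ and $\varrho_K$. Its left derivative at $t=1$ is $\varrho_K$ on ${\pmb\alpha}_K^*(L\cap S^{n-1})$ and zero elsewhere, so dominated convergence gives the equality. The inequality is strict because $\varrho_K<\varrho_Z$ in a neighborhood of $L^\bot\cap S^{n-1}$.
\end{proof}

For an integer $q\in\{1,\ldots,n\}$, we use throughout the notation
\begin{equation}
\label{parameters}
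p=\min\{m,q\},\quad b=|m-q|,\quad \ell=n-\max\{m,q\},\quad r=\min\{p,\ell\}.
\end{equation}
Thus $b+p+\ell=n$, and the integers
$$
\beta_\nu=b+2\nu-1,\qquad \nu=1,\ldots,r,
$$
lie between $1$ and $n-1$.

\begin{lemma}
\label{sigmalemma}
Let $k\in\{0,\ldots,n\}$. As a function of $q\in[0,n]$, $\sigma_{m,q}(k)$ vanishes at $0$ and is affine between consecutive integers. For $q\in\{1,\ldots,n\}$,
\begin{equation}
\label{sigmasum}
\sigma_{m,q}(k)=(p-r)k+\sum_{\nu=1}^r\min\{k,\beta_\nu\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $f(j)=jq+(k-j)(m-j)$. For $q=0$, it is non-negative on the range of $j$ in \eqref{sigma} and vanishes at $j=\min\{k,m\}$. Since
\begin{equation}
\label{fdiff}
f(j')-f(j)=(j'-j)(q+j+j'-k-m),
\end{equation}
two of the affine functions of $q$ in \eqref{sigma} can cross only at an integer. This proves the first sentence.

As $\beta_\nu$ increases with $\nu$ and $\beta_1+\ldots+\beta_i=i(b+i)$, the right side of \eqref{sigmasum} is the minimum of $i(b+i)+k(p-i)$ over $i=0,\ldots,r$. With $j=i+m-p$, this is the minimum of $f$ over the integers in
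$$
J=[\max\{0,m-q\},\,\min\{m,n-q\}].
$$
Now $f(j)$ is an increasing function of the distance from $j$ to $\frac12(k+m-q)$. This point has the same distance from $J$ as from the interval $[\max\{0,k+m-n\},\min\{k,m\}]$, namely
$$
\tfrac12\max\{0,\;q-k-m,\;k-m-q,\;m-k-q,\;k+m+q-2n\}.
$$
Both intervals have integer endpoints, so the two minima agree.
\end{proof}

\section{A Gaussian representation of the integer moments}

Writing an integer power of a section volume as an integral over tuples of points is a classical device. It underlies \cite{Gri91}, and Paouris-Pivovarov-Simanjuntak \cite{PPS26} recently studied integer moments by means of Gaussian slabs. The first step of the proof below is a form of the linear Blaschke-Petkantschin formula.

Let $q\in\{1,\ldots,n\}$. For $s\in\Lambda_r$, $y=(y_1,\ldots,y_p)\in(\R^n)^p$, and $V\in O(q)$ with columns $v_\nu$, define
$$
X(s,V,y)=\sum_{\nu=1}^ps_\nu y_\nu v_\nu^T\in\R^{n\times q},\mbox{ \ where }s_\nu=1\mbox{ for }r<\nu\leq p.
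$$

\begin{prop}
\label{Gauss}
There is $c=c(n,m,q)>0$ such that for every Borel function $F\geq0$ on $\R^{n\times q}$,
\begin{align*}
&\int_{\Gr(n,m)}\int_{\xi^q}F\,d\HH^{mq}\,d\xi\\
&\qquad=c\int_{O(q)}\int_{\Lambda_r}\int_{(\R^n)^p}F(X(s,V,y))\,e^{-\pi\sum_{\nu\leq r}\|y_\nu\|^2}\,dy\,\Delta_b(s)\,ds\,dV.
\end{align*}
\end{prop}
\begin{proof}
Write $\xi=U\R^m$ with $U\in O(n)$, and apply \eqref{SVD} in $\R^{m\times q}$. The factor from $O(m)$ is absorbed by $U$, so the left side is a constant multiple of
$$
I=\int_{O(n)}\int_{O(q)}\int_{\Lambda_p}F\Big(\sum_{\nu=1}^ps_\nu u_\nu v_\nu^T\Big)\Delta_b(s)\,ds\,dV\,dU.
$$
Let $V_p$ consist of the first $p$ columns of $V$. We claim that
\begin{equation}
\label{step2}
I=c\int_{O(q)}\int_{\R^{n\times p}}F(YV_p^T)\det(Y^TY)^{-\ell/2}\,dY\,dV.
\end{equation}
Indeed, apply \eqref{SVD} to $Y$. The factor from $O(p)$ is absorbed by $V$, and the singular values get the density $\Delta_{n-p}(s)\prod_\nu s_\nu^{-\ell}=\Delta_b(s)$. If $\ell=0$, then $r=0$, and \eqref{step2} is the assertion.

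If $\ell\geq1$, we insert the Gaussian integral
$$
\det(Y^TY)^{-\ell/2}=\int_{\R^{p\times\ell}}e^{-\pi\|YM\|^2}\,dM
$$
into \eqref{step2} and apply \eqref{SVD} to $M$. Let $\tau\in\Lambda_r$ be the singular values of $M$, and let $R\in O(p)$ be its left factor. Then $\|YM\|^2=\sum_{\nu\leq r}\tau_\nu^2\|(YR)_\nu\|^2$, where the index denotes the column. Replacing $(Y,V_p)$ with $(YR,V_pR)$ preserves both $YV_p^T$ and the measure $dY\,dV$. Hence
$$
I=c\int_{O(q)}\int_{\Lambda_r}\int_{\R^{n\times p}}F(YV_p^T)\,e^{-\pi\sum_{\nu\leq r}\tau_\nu^2\|Y_\nu\|^2}\,dY\,\Delta_{|p-\ell|}(\tau)\,d\tau\,dV.
$$
For $\nu\leq r$, substitute $\tau_\nu=1/s_\nu$ and $Y_\nu=s_\nu y_\nu$, and reverse the order of the first $r$ columns of $Y$ and $V$. Apart from the product of the differences $s_{\nu'}^2-s_\nu^2$, each $s_\nu$ then appears with the exponent
$$
n-|p-\ell|-2(r-1)-2=n-p-\ell=b.
$$
This is the required formula.
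\end{proof}

\section{An upper bound for the centro-section integral}

For $m=1$, the next estimate corresponds to the bound of Haodi Chen \cite{Che18} for the dual volumes of boxes, which is the estimate used in \cite{BMZ26}.

\begin{prop}
\label{ellipsoid}
Let $q\in(0,n]$. If $E$ is an ellipsoid with center $o$ and half axes $a_1\leq\ldots\leq a_n$, then
$$
\tP(E)\leq c\left(2+\log\frac{a_n}{a_1}\right)^na_1^{mq}\prod_{k=1}^{n-1}\left(\frac{a_{k+1}}{a_k}\right)^{mq-\sigma_{m,q}(k)}.
$$
\end{prop}
\begin{proof}
The inequality is trivial for $q=0$. By H\"older's inequality, $\log\tP(E)$ is convex in $q$, and by Lemma~\ref{sigmalemma}, the exponents on the right are affine between consecutive integers. We may therefore assume that $q\in\{1,\ldots,n\}$.

Let $E=AB^n$ with $A={\rm diag}(a_1,\ldots,a_n)$. We apply Proposition~\ref{Gauss} to $F(X)=e^{-\pi\|A^{-1}X\|^2}$. On the left side,
$$
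\int_\xi e^{-\pi\|A^{-1}x\|^2}\,dx=\HH^m(E\cap\xi)/\kappa_m.
$$
On the right side, $\|A^{-1}X\|^2=\sum_\nu s_\nu^2\|A^{-1}y_\nu\|^2$, so the integrals over $y$ are Gaussian. We obtain
$$
\tP(E)=c\,(a_1\cdots a_n)^{p-r}\int_{\Lambda_r}\prod_{\nu=1}^r\prod_{k=1}^n\Big(1+\frac{s_\nu^2}{a_k^2}\Big)^{-1/2}\Delta_b(s)\,ds.
$$
Since $\Delta_b(s)\leq\prod_\nu s_\nu^{\beta_\nu-1}$ on $\Lambda_r$, the integral is at most the product over $\beta=\beta_1,\ldots,\beta_r$ of
$$
\int_0^\infty s^{\beta-1}\prod_{k=1}^n\min\Big\{1,\frac{a_k}s\Big\}\,ds\leq a_1\cdots a_\beta\Big(2+\log\frac{a_{\beta+1}}{a_\beta}\Big).
$$
To see the last inequality, split the integral at $a_\beta$ and $a_{\beta+1}$. On the three pieces, bound the product by $a_1\cdots a_l/s^l$ with $l=\beta-1$, $\beta$, and $\beta+1$, respectively.

The resulting exponent of $a_k$ is $p-r+\#\{\nu:\beta_\nu\geq k\}$, which equals $\sigma_{m,q}(k)-\sigma_{m,q}(k-1)$ by \eqref{sigmasum}. As $\sigma_{m,q}(0)=0$ and $\sigma_{m,q}(n)=mq$, summation by parts completes the proof.
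\end{proof}

\section{Proof of Theorem~\ref{sufficient}}

We follow the entropy method of \cite{BLYZ13} in the $G$-invariant form of \cite{BMZ26}. By homogeneity, we may assume that $\mu$ is a probability measure. Write $\theta_k=\sigma_{m,q}(k)/(mq)$.

There exist $\delta,\varepsilon\in(0,1)$ such that every proper $G$-invariant subspace $L$ satisfies
\begin{equation}
\label{uniform}
\mu\big(\{u\in S^{n-1}:\|u|L^\bot\|\leq\delta\}\big)\leq\theta_{\dim L}-\varepsilon.
\end{equation}
Otherwise, \eqref{uniform} fails with $\delta=\varepsilon=1/i$ for some invariant $L_i$, for every $i\geq 2$. A subsequence has constant dimension $k$ and converges to an invariant subspace $L$. Every closed neighborhood of $L\cap S^{n-1}$ then has measure at least $\theta_k$, which contradicts \eqref{mass}.

On the family $\mathcal{C}$ of $G$-invariant convex bodies, we consider
$$
\mathcal{E}(K)=\int_{S^{n-1}}\log h_K\,d\mu-\frac1{mq}\log\tP(K,Q).
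$$
This functional is continuous and invariant under dilations.

\begin{prop}
\label{coercive}
There is a constant $\gamma$ with the following property. If $K\in\mathcal{C}$ and the ellipsoid $E$ in \eqref{John} has half axes $a_1\leq\ldots\leq a_n$, then
$$
\mathcal{E}(K)\geq\varepsilon\log\frac{a_n}{a_1}-\frac{n}{mq}\log\Big(2+\log\frac{a_n}{a_1}\Big)-\gamma.
$$
\end{prop}
\begin{proof}
Let $L_k$ be spanned by the first $k$ principal directions of $E$. If $a_k<a_{k+1}$, then $L_k$ is $G$-invariant, since $E$ is.

For $u\in S^{n-1}$, the indices $k\leq n-1$ with $\|u|L_k^\bot\|>\delta$ form an initial segment $1,\ldots,l$, possibly with $l=0$, and $h_K(u)\geq h_E(u)\geq\delta a_{l+1}$. In other words,
$$
\log h_K(u)\geq\log(\delta a_1)+\sum_{k=1}^{n-1}\mathbf{1}_{\{\|u|L_k^\bot\|>\delta\}}\log\frac{a_{k+1}}{a_k}.
$$
Only the terms with $a_k<a_{k+1}$ contribute, so \eqref{uniform} gives
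$$
\int_{S^{n-1}}\log h_K\,d\mu\geq\log(\delta a_1)+\sum_{k=1}^{n-1}(1-\theta_k+\varepsilon)\log\frac{a_{k+1}}{a_k}.
$$
On the other hand, $K\subset nE$, and $\HH^m(Q\cap\xi)^{n-q}$ is bounded. Hence Proposition~\ref{ellipsoid} yields
\begin{align*}
\frac1{mq}\log\tP(K,Q)\leq{}&\log a_1+\sum_{k=1}^{n-1}(1-\theta_k)\log\frac{a_{k+1}}{a_k}\\
&+\frac n{mq}\log\Big(2+\log\frac{a_n}{a_1}\Big)+\gamma',
\end{align*}
with $\gamma'$ independent of $K$. Subtracting the two estimates proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sufficient}]
Take a minimizing sequence for $\mathcal{E}$ in $\mathcal{C}$, dilated so that $a_1=1$. By Proposition~\ref{coercive} and \eqref{John}, its members lie between $B^n$ and a fixed ball. The Blaschke selection theorem provides a minimizer $K\in\mathcal{C}$, which we dilate so that $m\tP(K,Q)=1$.

Let $\varphi$ be continuous and $G$-invariant. The bodies $K^{(t)}$ of Lemma~\ref{variation} belong to $\mathcal{C}$ and satisfy $h_{K^{(t)}}\leq h_Ke^{t\varphi}$. Thus
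$$
\int_{S^{n-1}}(\log h_K+t\varphi)\,d\mu-\frac1{mq}\log\tP(K^{(t)},Q)\geq\mathcal{E}(K^{(t)})\geq\mathcal{E}(K),
$$
with equality at $t=0$. Differentiating at $t=0$ gives
$$
\int_{S^{n-1}}\varphi\,d\mu=\int_{S^{n-1}}\varphi\,d\tA(K,Q;\cdot).
$$
Both measures are $G$-invariant, so averaging a continuous function over $G$ changes neither integral. The identity therefore holds for every continuous $\varphi$, and $\mu=\tA(K,Q;\cdot)$.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Theorem~\ref{small}}

In view of Theorem~\ref{sufficient}, Theorem~\ref{main} reduces to the following concentration property.

\begin{theo}
\label{necessary}
Let $m,q\in\{1,\ldots,n-1\}$, and let $G\subset O(n)$ be a closed subgroup that fixes no non-zero vector. If $K\in\mathcal{K}^n_o$ and the proper subspace $L$ are $G$-invariant and $k=\dim L$, then
$$
q\tA(K,L\cap S^{n-1})<\sigma_{m,q}(k)\,\tP(K).
$$
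\end{theo}
\begin{proof}
We use the notation \eqref{cut} and \eqref{parameters}, and note that $r\geq1$. Let $i$ be the number of indices $\nu\leq r$ with $\beta_\nu<k$. By \eqref{sigmasum},
\begin{equation}
\label{sigmai}
\sigma:=\sigma_{m,q}(k)=i(b+i)+k(p-i).
\end{equation}
If $i=p$, then $\sigma=mq$, and the claim is contained in Lemma~\ref{cutlemma}. So assume that $i<p$.

For $\nu>i$, write $y_\nu=z_\nu+x_\nu$ with $z_\nu\in L$ and $x_\nu\in L^\bot$, and group the variables as
\begin{align*}
w&=(y_1,\ldots,y_i,z_{i+1},\ldots,z_p)\in W=(\R^n)^i\times L^{p-i},\\
x&=(x_{i+1},\ldots,x_p)\in(L^\bot)^{p-i}.
\end{align*}
For fixed $s$ and $V$, the matrix $X=X(s,V,w,x)$ is an injective linear function of $(w,x)$. Hence $\{(w,x):X\in K^q\}$ is a convex body with the origin in its interior. Define
\begin{align*}
H_{s,V}(w)&=\int_{(L^\bot)^{p-i}}\mathbf{1}_{K^q}(X)\,e^{-\pi\sum_{i<\nu\leq r}(\|z_\nu\|^2+\|x_\nu\|^2)}\,dx,\\
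\Omega_{s,V}&=\{w\in W:X(s,V,w,o)\in Z^q\},\\
\phi(w)&=e^{-\pi\sum_{\nu\leq i}\|y_\nu\|^2}.
\end{align*}
The function $H_{s,V}$ is log-concave by Pr\'ekopa's theorem, positive near $o$, and zero outside $\Omega_{s,V}$. The group $G$ acts diagonally on $W$ without non-zero fixed vectors, and it acts orthogonally on the variable $x$. Since $X(s,V,gw,gx)=gX(s,V,w,x)$ for $g\in G$, the function $H_{s,V}$ is $G$-invariant. Thus Lemma~\ref{orbit} applies to it.

Because $Z+L^\bot=Z$, we have $X\in(K_t)^q$ if and only if $X\in K^q$ and $w\in t\Omega_{s,V}$. Proposition~\ref{Gauss}, applied to the indicator function of $(K_t)^q$, gives
\begin{equation}
\label{PsiKt}
\tP(K_t)=c\int_{O(q)}\int_{\Lambda_r}\int_{t\Omega_{s,V}}H_{s,V}(w)\phi(w)\,dw\,\Delta_b(s)\,ds\,dV.
\end{equation}

For $t\in(0,1)$, we restrict the integral in \eqref{PsiKt} to the image of the injective map $(s,w)\mapsto(s',w')$, where
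$$
s'=(ts_1,\ldots,ts_i,s_{i+1},\ldots,s_r),\qquad w'=(y_1,\ldots,y_i,tz_{i+1},\ldots,tz_p).
$$
The point of this choice is the identity $X(s',V,w',x)=X(s,V,tw,x)$. It shows that
$$
H_{s',V}(w')=H_{s,V}(tw),\mbox{ \ and \ }w'\in t\Omega_{s',V}\iff w\in\Omega_{s,V}.
$$
Moreover, $\phi(w')=\phi(w)$ and $dw'=t^{k(p-i)}dw$. Using \eqref{shrink} and \eqref{sigmai}, and then Lemma~\ref{orbit}, we deduce that
\begin{align*}
\tP(K_t)&\geq t^\sigma c\int_{O(q)}\int_{\Lambda_r}\int_{\Omega_{s,V}}H_{s,V}(tw)\phi(w)\,dw\,\Delta_b(s)\,ds\,dV\\
&\geq t^\sigma\big(\tP(K)+(1-t)\Theta\big),
\end{align*}
where
$$
\Theta=c\int_{O(q)}\int_{\Lambda_r}\int_{\{H_{s,V}>0\}}H_{s,V}(w)\log\frac{H_{s,V}(o)}{H_{s,V}(w)}\,\phi(w)\,dw\,\Delta_b(s)\,ds\,dV
$$
has a non-negative integrand. By Lemma~\ref{cutlemma},
$$
q\tA(K,L\cap S^{n-1})\leq\sigma\tP(K)-\Theta.
$$
It remains to show that $\Theta>0$. For this, it suffices that for almost all $(s,V)$, the function $H=H_{s,V}$ satisfies $0<H(w)<H(o)$ on a set of positive measure.

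\medskip
\noindent{\bf Case 1:} $i<r$.

The function $e^{\pi\|z_r\|^2}H(w)$ is also log-concave and $G$-invariant, since the factor only cancels one of the Gaussian factors in $H$. Lemma~\ref{orbit} gives $H(w)\leq e^{-\pi\|z_r\|^2}H(o)$. Hence $0<H(w)<H(o)$ for almost all $w$ near $o$.

\medskip
\noindent{\bf Case 2:} $i=r<p$.

For almost all $V$, no coordinate of $v_p$ is zero. Fix such a $V$, and let $\Omega'$ be the open set of those $w$ for which all columns of $X(s,V,w,o)$ lie in ${\rm int}\,Z$.

A translate of $L^\bot$ contained in ${\rm int}\,Z$ meets ${\rm int}\,K$, so it meets $\partial K$ in an $\HH^{n-k}$-null set. Each column of $X$ contains $x_p$ with a non-zero coefficient. Therefore, if $w\in\Omega'$, then for almost all $x$ no column of $X$ lies in $\partial K$. By bounded convergence, $H$ is continuous on $\Omega'$.

The set $\Omega'$ contains every ray from $o$ on which $y_1\in L^\bot$ and the other components of $w$ vanish. Along such a ray, $H$ starts at $H(o)>0$ and is eventually zero. It follows that $0<H<H(o)$ on a non-empty open set.
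\end{proof}

Theorem~\ref{main} follows, as $\tA(K,S^{n-1})=m\tP(K)$. Corollary~\ref{maineven} is the case $G=\{{\rm Id},-{\rm Id}\}$.

\begin{proof}[Proof of Theorem~\ref{small}]
If $q\leq1$, then \eqref{fdiff} shows that the minimum in \eqref{sigma} is attained at $j=\min\{k,m\}$, so $\sigma_{m,q}(k)=q\min\{k,m\}$. The condition is thus sufficient by Theorem~\ref{sufficient}.

Conversely, let $K=-K$ and $k=\dim L$. For $k\geq m$, the required inequality is in Lemma~\ref{cutlemma}. For $k<m$, put
$$
\omega(\xi)=\frac1{m\HH^m(K\cap\xi)}\int_{\xi\cap{\pmb\alpha}^*_K(L\cap S^{n-1})}\varrho_K^m\,d\HH^{m-1},
$$
so that
$$
\tA(K,L\cap S^{n-1})=m\int_{\Gr(n,m)}\omega(\xi)\HH^m(K\cap\xi)^q\,d\xi.
$$
If $v\in L$ is an exterior unit normal of $K$ at a point of $\xi$, then $v|\xi$ is a non-zero exterior normal of $K\cap\xi$ at that point. Hence $\omega(\xi)$ is at most the proportion of the cone-volume measure of $K\cap\xi$ carried by $L|\xi$.

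By \cite{BLYZ13}, the cone-volume measure of an $m$-dimensional origin-symmetric convex body gives a subspace of dimension $l$ at most the proportion $l/m$. So $\omega\leq k/m$ everywhere. Theorem~\ref{necessary} with $q=1$ shows that $\omega<k/m$ on a set of positive measure. Since $\omega$ does not depend on $q$, the strict inequality follows for every $q\in(0,1]$.
\end{proof}

\section{Proof of Theorem~\ref{optimal}}

Let $k=\dim L$ and $l=\min\{k,m,n-k,n-m\}$. We recall the distribution of the principal angles between $L$ and a random $\xi\in\Gr(n,m)$ (see James \cite{Jam54} and Muirhead \cite{Mui82}). Almost every $\xi$ has an orthogonal basis consisting of
\begin{itemize}
\item $\max\{0,k+m-n\}$ unit vectors in $L$,
\item $\max\{0,m-k\}$ unit vectors in $L^\bot$, and
\item $l$ vectors $s_\nu u_\nu+v_\nu$, where $u_\nu\in L$ and $v_\nu\in L^\bot$ are orthonormal systems and $s\in\Lambda_l$.
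\end{itemize}
The $s_\nu$ are the cotangents of the non-trivial principal angles, and their joint density is $c\,\Delta_{|k-m|}(s)\prod_\nu(1+s_\nu^2)^{-n/2}$.

\begin{proof}[Proof of Theorem~\ref{optimal}]
Let $(\lambda',\lambda'',\lambda)$ be the coordinates of a point $x\in\xi$ in this basis. Then
$$
\|x|L\|^2=\|\lambda'\|^2+\sum_{\nu=1}^ls_\nu^2\lambda_\nu^2,\qquad
\|x|L^\bot\|^2=\|\lambda''\|^2+\sum_{\nu=1}^l\lambda_\nu^2.
$$
By invariance, these two numbers decide whether $x$ belongs to the body $K_t$ of \eqref{cut}. Let $g_t(s)$ be the Lebesgue measure of the set of coordinate vectors with $x\in K_t$. Then $\HH^m(K_t\cap\xi)=g_t(s)\prod_\nu(1+s_\nu^2)^{1/2}$, and so
\begin{equation}
\label{angles}
\tP(K_t)=c\int_{\Lambda_l}g_t(s)^q\prod_{\nu=1}^l(1+s_\nu^2)^{(q-n)/2}\Delta_{|k-m|}(s)\,ds.
\end{equation}

Let $j$ attain the minimum in \eqref{sigma}, and put $i=\min\{k,m\}-j$. Then $0\leq i\leq l$ and $i(|k-m|+i)=(k-j)(m-j)$. Replace $s$ with $s'=(ts_1,\ldots,ts_i,s_{i+1},\ldots,s_l)$, and multiply by $t$ the $j$ coordinates $\lambda'$ and $\lambda_{i+1},\ldots,\lambda_l$. This multiplies $\|x|L\|$ by $t$ and does not increase $\|x|L^\bot\|$. By convexity and invariance, a point of $K$ becomes a point of $K_t$. Hence $g_t(s')\geq t^jg_1(s)$.

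Since $q\leq n$, passing from $s$ to $s'$ does not decrease the product in \eqref{angles}. Therefore \eqref{shrink} gives
$$
\tP(K_t)\geq t^{jq+(k-j)(m-j)}\,\tP(K)=t^{\sigma_{m,q}(k)}\,\tP(K),
$$
and Lemma~\ref{cutlemma} completes the proof.
\end{proof}

\end{document}
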